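\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{main}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\lv}{\mathfrak l}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UU}{\mathcal U}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\title[A short proof for $L_{-5/2}(\mathfrak{sl}_4)$]{A short proof of the Adamovi\'c--Per\v se--Vukorepa theorem on $L_{-5/2}(\mathfrak{sl}_4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamovi\'c, Per\v se and Vukorepa determined the maximal ideal of $V^{-5/2}(\mathfrak{sl}_4)$, the irreducible highest weight modules of its simple quotient, and the tensor category $KL_{-5/2}$. We reprove their theorem without explicit singular vectors, $W$-algebras or conformal embeddings. The highest weights are forced by the rotational symmetry of the affine Dynkin diagram. Simplicity and semisimplicity follow together from an elementary functor that shifts highest weights and kills no morphism.
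\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\mathfrak{sl}_4$ and $k=-5/2$. Let $V^k$ be the universal affine vertex algebra and $L_k$ its simple quotient. For $\lambda=\lambda_1\omega_1+\lambda_2\omega_2+\lambda_3\omega_3\in\h^*$, let $L(\lambda)$ be the irreducible $\hat\g$-module of highest weight $k\Lambda_0+\lambda$. Put $\lambda_0=k-\lambda_1-\lambda_2-\lambda_3$ and read these indices modulo $4$. For $r\in\Z_{\ge0}$ put $\pi_r=L(r\omega_1)$ and $\pi_{-r}=L(r\omega_3)$.

Let $KL_k$ be the category of $L_k$-modules that are locally finite over $\g$ and are sums of generalized $L_0$-eigenspaces, with the real parts of the eigenvalues bounded below. As usual, statements about tensor structure refer to its objects of finite length.

\begin{main}[{\cite[Theorem 1.2]{APV}}]\leavevmode
\begin{enumerate}
\item The irreducible modules in $KL_k$ are the $\pi_r$, $r\in\Z$.
\item The maximal ideal of $V^k$ is generated by a singular vector of degree $4$ and weight $2\omega_2$.
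\item $KL_k$ is a semisimple rigid braided tensor category, and $\pi_r\boxtimes\pi_s\cong\pi_{r+s}$.
\item The irreducible $L_k$-modules in the category $\mathcal O$ are the $L(\lambda)$ such that
\begin{equation}\label{lines}
(\lambda_i,\lambda_{i+1})\in\{(0,0),\ (0,-\tfrac32),\ (-\tfrac32,0),\ (-\tfrac12,-\tfrac12)\}\quad\text{for some }i\in\Z/4.
\end{equation}
\item There are reducible indecomposable $L_k$-modules in the category $\mathcal O$.
\end{enumerate}
\end{main}

Condition \eqref{lines} describes exactly the sixteen lines $\mu_1,\dots,\mu_{16}$ of \cite{APV}:
\[
\begin{array}{c|cccc}
&(0,0)&(0,-\frac32)&(-\frac32,0)&(-\frac12,-\frac12)\\[2pt]\hline
(\lambda_1,\lambda_2)&\mu_2&\mu_6&\mu_9&\mu_{13}\\
(\lambda_2,\lambda_3)&\mu_1&\mu_{10}&\mu_5&\mu_{15}\\
(\lambda_3,\lambda_0)&\mu_3&\mu_7&\mu_{12}&\mu_{16}\\
(\lambda_0,\lambda_1)&\mu_4&\mu_{11}&\mu_8&\mu_{14}
\end{array}
\]

\subsection*{Previous work}
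The proof in \cite{APV} starts from an explicit singular vector with about fifty terms and computes its Harish-Chandra images term by term. For simplicity and semisimplicity it uses two more families of explicit singular vectors, the operator products of the subregular $W$-algebra, and auxiliary vanishing and non-vanishing statements for Hamiltonian reduction. For fusion and rigidity it uses the conformal embedding $\mathfrak{gl}_4\subset\mathfrak{sl}_5$ and orbifold theory.

I know of no other proof of the whole theorem. Adamovi\'c, Creutzig, Per\v se and Vukorepa \cite{ACPV} extend (1) and (3) to $\mathfrak{sl}_{2n}$, by an induction whose base case is \cite{APV}. Jiang and Song \cite{JS} find the singular vectors of least degree in simply laced types from the Gorelik--Kac determinant; Lemma \ref{sing} below is a small instance of that method. The recent preprints \cite{MaxA,Max} determine generators of the maximal ideal at general levels, which covers (2). None of these results is used here.

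\subsection*{What is new}
The theorem is that of \cite{APV}. The contribution is the proof, which has two new steps.
\begin{itemize}
\item Symmetry alone determines the Harish-Chandra polynomials of the singular vector, so we never need a formula for the vector (Section \ref{s:class}).
\item Fusion with the Weyl module of $\C^4$, or of its dual, shifts the index $r$ by one and kills no nonzero morphism. It follows at once that every highest weight module in question is irreducible (Section \ref{s:shift}).
\end{itemize}
Beyond standard Lie theory and vertex algebra theory \cite{FHL,Kac}, we quote four general results, each stated where it is used. The first two are the determinant formula \cite{GK} and Li's formula for spectral flow \cite{Li97}. The other two, needed only in the last subsection and also used in \cite{APV}, are the usual upper bound on fusion rules and the existence theorem for tensor structures \cite{CY}.

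\subsection*{Conventions}
We identify $V^k$-modules with smooth $\hat\g$-modules of level $k$, and $L_0$ is the Sugawara operator. Put $\n=t^{-1}\g[t^{-1}]$. For a $\g$-module $X$, let $\Ind X=\UU(\n)\otimes X$ be the induced $\hat\g$-module. If $M$ is graded by finite-dimensional generalized $L_0$-eigenspaces, bounded below, its contragredient $M'$ is the graded dual with $x(n)\varphi=-\varphi\circ x(-n)$. An ideal of $V^k$ kills $M$ if and only if it kills $M'$.

\section{The singular vector}

\begin{lemma}\label{sing}
The maximal ideal of $V^k$ is zero in degrees less than $4$. Its degree $4$ part $E$ is the irreducible $\g$-module of highest weight $2\omega_2$.
\end{lemma}

\begin{proof}
The maximal ideal is the radical of the contravariant form. The determinant of this form in degree $d$ and weight $\mu$ is a polynomial in the level. Let $\nu_{d,\mu}$ be its order of vanishing at a level $\ell\ne-4$. The determinant formula for vacuum modules \cite{GK} says that
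\begin{equation}\label{det}
\sum_{d,\mu}\nu_{d,\mu}\,q^de^\mu=\operatorname{ch}V^\ell\cdot\sum q^{mn}\chi(n\beta).
\end{equation}
The last sum runs over all roots $\beta$ of $\g$ and integers $m,n\ge1$ with $n=(\ell+4)m-\operatorname{ht}\beta$. Here $\chi(\mu)=\sum_{w\in S_4}\operatorname{sgn}(w)e^{w(\mu+\rho)}/\sum_{w\in S_4}\operatorname{sgn}(w)e^{w\rho}$.

For $\ell+4=3/2$ the integer $m$ is even. So $mn\le4$ forces $m=2$ and $(n,\operatorname{ht}\beta)=(1,2)$ or $(2,1)$. With $\rho=(3,2,1,0)$, the five resulting vectors $n\beta+\rho$ are
\[
(4,2,0,0),\quad(3,3,1,-1),\quad(5,0,1,0),\quad(3,2,3,-2),\quad(3,4,-1,0).
\]
The first four have a repeated entry and contribute $0$. The last is an even permutation of $2\omega_2+\rho=(4,3,0,-1)$. Thus \eqref{det} equals $q^4\chi(2\omega_2)+O(q^5)$. The radical in degree $d$ and weight $\mu$ has dimension at most $\nu_{d,\mu}$, and it is nonzero if $\nu_{d,\mu}>0$. Since the radical is a $\g$-module, the lemma follows.
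\end{proof}

In particular $t\g[t]$ kills $E$, so the highest weight vector $v$ of $E$ is singular. Up to a scalar it is the only singular vector of degree $4$, so it is the vector of \cite{APV}. Put
\[
V=V^k/\langle v\rangle .
\]
We work with $V$-modules, and show in Section \ref{s:shift} that $V=L_k$.

For $a\in E$ write $Y(a,z)=\sum a_nz^{-n-4}$. Since $t\g[t]E=0$, we have
\begin{equation}\label{loop}
[x(m),a_n]=(xa)_{m+n}\qquad(x\in\g).
\end{equation}
Hence for any $V^k$-module $M$ the span $EM$ of all $a_nM$ is a submodule, and $M$ is a $V$-module if and only if $EM=0$.

On vectors killed by $t\g[t]$, only zero modes of currents contribute to $a_0$. So $a_0$ acts on them as an element $o(a)\in\UU(\g)$ of degree at most $4$, and the map $o\colon E\to\UU(\g)$ is $\g$-equivariant. If $a$ lies in the zero weight space $E^\h$, then $a_0$ acts on a highest weight vector of weight $\lambda$ by a polynomial $p_a(\lambda)$ of degree at most $4$. Put $P=\{p_a:a\in E^\h\}$. The first assertion below is the standard criterion of \cite{AM}.

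\begin{lemma}\label{crit}
$L(\lambda)$ is a $V$-module if and only if all elements of $P$ vanish at $\lambda$. Moreover $P\ne0$.
\end{lemma}

\begin{proof}
Let $v_\lambda$ be the highest weight vector. By \eqref{loop}, $EL(\lambda)$ is obtained by applying lowering operators to the vectors $a_nv_\lambda$. Its highest weight component therefore consists of the vectors $p_a(\lambda)v_\lambda$. This gives the criterion.

The level is not critical, so for $\lambda$ outside countably many hyperplanes $L(\lambda)$ is a Verma module, and is free over $\UU(\n)$. Write $v=y\vac$ with $y\in\UU(\n)$. By normal ordering, $v_{-4}v_\lambda$ equals $yv_\lambda$ plus terms of smaller PBW degree in $\n$, so it is nonzero. Such an $L(\lambda)$ is not a $V$-module, and hence $P\neq0$.
\end{proof}

\section{The sixteen lines}\label{s:class}

\begin{proposition}\label{class}
$L(\lambda)$ is a $V$-module if and only if \eqref{lines} holds.
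\end{proposition}

\begin{proof}
Put $x_i=\lambda_i+1$, so that $x_0+x_1+x_2+x_3=\frac32$, and put $y=x_2-x_0$. Then $x_1,x_3,y$ are coordinates on $\h^*$. Let $R=\C[x_1^2,x_3^2,y]$.

\smallskip
\emph{Step 1: a Levi subalgebra.} Let $\lv=\mathfrak{sl}_2\oplus\mathfrak{sl}_2\oplus\C\omega_2$ be the centralizer of $\omega_2\in\h$. Its simple roots are $\alpha_1,\alpha_3$. The centre $Z(\lv)$ of $\UU(\lv)$ is generated by two Casimir elements and $\omega_2$, so it acts on highest weight vectors by the polynomials in $R$.

The module $E$ is the traceless symmetric square of $\Lambda^2\C^4=(\C^2\otimes\C^2)\oplus\C\oplus\C$, and $\omega_2$ acts on these three summands by $0,1,-1$. So the kernel of $\omega_2$ in $E$ is the $\lv$-module $(\C^3\otimes\C^3)\oplus\C$. Thus $E^\h$ has a basis $a,\tilde a$, with $a\in\C^3\otimes\C^3$ and $\tilde a$ invariant under $\lv$.

The Harish-Chandra projection from the centralizer of $\omega_2$ in $\UU(\g)$ to $\UU(\lv)$ is $\lv$-equivariant, and it does not change the action on highest weight vectors. Every copy of the adjoint module in $\UU(\mathfrak{sl}_2)$ is $\mathfrak{sl}_2$ times a central element. Hence $o(a)$ projects into $h_1h_3Z(\lv)$, and $o(\tilde a)$ into $Z(\lv)$. So $P$ is spanned by
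\[
p=(x_1-1)(x_3-1)\,Q\quad\text{and}\quad\tilde p,\qquad\text{where } Q,\tilde p\in R,\ \ \deg Q\le2.
\]

\smallskip
\emph{Step 2: rotation.} For a coweight $h$ put
\[
\Delta(h,z)=z^{h(0)}\exp\Big(\sum_{n\ge1}\frac{h(n)}{-n}(-z)^{-n}\Big).
\]
If $Y$ is a $V^k$-module structure, so is $Y(\Delta(h,z)\,\cdot\,,z)$ \cite{Li97}. This twist replaces $e_\alpha(n)$ by $e_\alpha(n+\alpha(h))$.

Let $\sigma$ be the inner automorphism of $V^k$ given on matrix units by $e_{ij}\mapsto e_{i+1,j+1}$, with indices modulo $4$. In the module structure $Y(\sigma\Delta(\omega_3,z)\,\cdot\,,z)$, the Chevalley generators $e_i,f_i$ of $\hat\g$ act as $e_{i+1},f_{i+1}$ did before. A highest weight vector of weight $\lambda$ thus becomes one of weight $\tau\lambda$, where $(\tau\lambda)_i=\lambda_{i+1}$. But $\Delta(\omega_3,z)$ fixes every $b\in E^\h$, since $\h[t]$ kills $b$. Therefore
\[
p_b(\tau\lambda)=p_{\sigma b}(\lambda)\qquad(b\in E^\h).
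\]
So $P$ is stable under the substitution $x_i\mapsto x_{i+1}$, which we write as $f\mapsto f^\tau$.

The element $\sigma^2$ acts on $E^\h$ as $(13)(24)\in S_4$, which is trivial in every two-dimensional representation of $S_4$. So $\tau^2$ fixes $p$, and hence $Q$. Since $\tau^2$ exchanges $x_1,x_3$ and negates $y$, we get
\[
Q=c_1y^2+c_2(x_1^2+x_3^2)+c_3,\qquad c_1,c_2,c_3\in\C.
\]

\smallskip
\emph{Step 3: $p\ne0$.} Otherwise $P=\C\tilde p$ and $\tilde p^{\,\tau}=\pm\tilde p$. Let $s_i$ be the reflection $x_i\mapsto-x_i$, $x_{i\pm1}\mapsto x_{i\pm1}+x_i$. As an element of $R$, $\tilde p$ is invariant under $s_1,s_3$. It is then also invariant under their $\tau$-conjugates $s_0,s_2$. These four reflections generate the affine Weyl group, which contains a full lattice of translations, so $\tilde p$ is constant. Since $L(0)=L_k$ is a $V$-module, $\tilde p=0$. This contradicts $P\ne0$.

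\smallskip
\emph{Step 4: the constants.} Restrict to the plane $x_1=1$, with coordinates $x_3,y$. There $p=0$, so $p^\tau\in P$ is a multiple of $\tilde p$ and is even in $x_3$. On this plane $x_0+x_2=\frac12-x_3$, and so
\[
4p^\tau=\big((x_3+\tfrac32)^2-y^2\big)\,Q^\tau,\qquad
Q^\tau=c_1(x_3-1)^2+\tfrac{c_2}2\big((x_3-\tfrac12)^2+y^2\big)+c_3 .
\]
The factor $(x_3+\frac32)^2-y^2$ is coprime to its mirror image $(x_3-\frac32)^2-y^2$. Evenness therefore forces $Q^\tau=c\big((x_3-\frac32)^2-y^2\big)$ on the plane, for some $c\in\C$. The coefficients of $y^2$, $x_3^2$ and $1$ give $(c_1,c_2,c_3)=2c\,(1,-1,\frac14)$. By Step 3 we may scale so that $2c=1$. Then
\[
Q=(x_2-x_0)^2-x_1^2-x_3^2+\tfrac14,
\]
and
\begin{equation}\label{plane}
p^\tau=2(x_0-1)(x_2-1)(x_0+\tfrac12)(x_2+\tfrac12)\quad\text{when }x_1=1.
\end{equation}
In particular $p$ and $p^\tau$ are linearly independent, so they span $P$.

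\smallskip
\emph{Step 5: the zeros.} Suppose that some $x_i$ equals $1$. After a rotation, $x_1=1$. By \eqref{plane}, $P$ vanishes if and only if $x_0$ or $x_2$ lies in $\{1,-\frac12\}$. This gives the first three pairs in \eqref{lines}.

The remaining zeros are those of $Q=Q^\tau=0$. Put $H=(2x_0-1)(2x_2-1)$. Using $\sum x_i=\frac32$, we have $Q=\frac12H^\tau-H$ and $Q^\tau=\frac12H-H^\tau$. So $Q=Q^\tau=0$ means $H=H^\tau=0$, that is, one of $x_0,x_2$ and one of $x_1,x_3$ equal $\frac12$. This gives the fourth pair.
\end{proof}

If $\lambda$ is dominant integral, then $\lambda_0\le-\frac52$, and \eqref{lines} says that $\lambda_1=\lambda_2=0$ or $\lambda_2=\lambda_3=0$. So the irreducible $V$-modules with dominant integral highest weight are exactly the $\pi_r$. Let $U_r$ be the top of $\pi_r$. Thus $U_r=S^r\C^4$ for $r\ge0$, and $U_{-r}=U_r^*$. We obtain:

\begin{itemize}
\item[$(*)$] In a $V$-module, every finite-dimensional irreducible $\g$-submodule killed by $t\g[t]$ is isomorphic to some $U_r$, and $L_0$ acts on it by $d_r=r^2/4+|r|$.
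\end{itemize}
Indeed, it generates a highest weight module whose irreducible quotient is a $V$-module. We also need
\begin{equation}\label{pieri}
\dim\Hom_\g(U_r\otimes U_s,U_j)=\delta_{j,r+s}.
\end{equation}
This is Pieri's rule. For $r,s\ge0$, the highest weights in $U_r\otimes U_s$ are $(r+s-2i)\omega_1+i\omega_2$, and those in $U_r\otimes U_{-s}$ are $(r-i)\omega_1+(s-i)\omega_3$, where $0\le i\le\min(r,s)$. The other cases follow by duality.

\section{The shift functor}\label{s:shift}

Say that a $V$-module has \emph{type $r$} if it is a highest weight module with top $U_r$. For example, $V$ has type $0$. Fix a sign and put $U=U_{\pm1}$. The first lemma is the Knizhnik--Zamolodchikov recursion for a primary field, as in \cite{TK,McR}.

\begin{lemma}\label{kz}
There are $\g$-maps $G_n\colon U^*\otimes U\to V^k_n$, zero for $n<0$, such that
\[
G_0(u^*,u)=\langle u^*,u\rangle\vac,\qquad x(j)\,G_n(u^*,u)=G_{n-j}(xu^*,u)\quad(x\in\g,\ j\ge1).
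\]
\end{lemma}

\begin{proof}
First replace $k$ by an irrational level $\ell$. By \eqref{det}, $V^\ell$ is irreducible, so $V^\ell\cong(V^\ell)'$. We can then take for $G_n(u^*,u)$ the degree $n$ part of the functional
\[
y_1(-n_1)\cdots y_m(-n_m)\vac\longmapsto\langle u^*,y_1\cdots y_mu\rangle\qquad(y_i\in\g,\ n_i\ge1).
\]
Let $J_i,J^i$ be dual bases of $\g$ and $\Omega=\frac12\sum J_iJ^i$. The Sugawara formula for $L_0$ gives
\[
\big((\ell+4)n-\Omega\big)\,G_n(u^*,u)=\sum_{j=1}^n\sum_iJ_i(-j)\,G_{n-j}(J^iu^*,u).
\]
The operator $\Omega$ commutes with $G_n$ and has eigenvalues $0$ and $4$ on $U^*\otimes U=\C\oplus\g$. Identify every $V^\ell$ with $\UU(\n)$. By induction, $G_n$ is a rational function of $\ell$ with poles only where $\ell+4\in\{0,4,\frac42,\frac43,\dots\}$. This set does not contain $\frac32$. The operators $x(j)$ are polynomial in $\ell$, so the required identities specialize to $\ell=k$.
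\end{proof}

Let $A$ have type $r$. Make $W=A\otimes U$ a $\hat\g$-module by letting $x(n)$ act as $x(n)\otimes1+1\otimes x$. Write $\n^NW$ for the span of all $y_1\cdots y_Nw$ with $y_i\in\n$ and $w\in W$. Induction on the degree in $A$ shows that $U_r\otimes U$ generates $W$ over $\UU(\n)$. Since $\g t^{-1}$ generates $\n$, each quotient $W/\n^NW$ is finite-dimensional.

\begin{lemma}\label{sep}
If $b_0\in A$ and $u_0\in U$ are nonzero, then $b_0\otimes u_0\notin\n^NW$ for large $N$.
\end{lemma}

\begin{proof}
Let $x(-m)\in\n$ act on $U^*[\zeta]$ by $\zeta^mx$, and form the $\n$-module $X=W\otimes U^*[\zeta]$. As above, each $X/\n^NX$ is a finitely generated $\C[\zeta]$-module. Let $\bar A$ be the product of the $L_0$-eigenspaces of $A$, and define $\Psi\colon X\to\bar A[[\varepsilon]]$ by
\[
\Psi(b\otimes u\otimes u^*\zeta^i)=(1+\varepsilon)^{-i}\sum_{n\ge0}\varepsilon^n\,Y(G_n(u^*,u),1)\,b .
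\]
The commutator formula $[x(-m),Y(a,1)]=\sum_{j\ge0}\binom{-m}jY(x(j)a,1)$ and Lemma \ref{kz} give
\[
\sum_n\varepsilon^n\,[x(-m),Y(G_n(u^*,u),1)]
=\sum_n\varepsilon^n\,Y\big(G_n(u^*,xu)+(1+\varepsilon)^{-m}G_n(xu^*,u),\,1\big).
\]
That is, $\Psi$ commutes with $\n$.

Choose $b'\in A'$ and $u_0^*\in U^*$ with $\langle b',b_0\rangle\langle u_0^*,u_0\rangle=1$. Put $\xi=b_0\otimes u_0\otimes u_0^*$ and $\psi=\langle b',\Psi(\cdot)\rangle\colon X\to\C[[\varepsilon]]$. Then $\psi(\xi)=1+O(\varepsilon)$. Since $\n$ raises degrees, $\psi$ kills $\n^NX$ for some $N$. Also $\psi$ is $\C[\zeta]$-linear when $\zeta$ acts on $\C[[\varepsilon]]$ by $(1+\varepsilon)^{-1}$, and this module is torsion-free.

So $\xi$ is not a torsion element of the finitely generated $\C[\zeta]$-module $X/\n^NX$. It is therefore not divisible there by every power of $\zeta$, and we have
\[
\xi\notin\n^NX+\zeta^mX\quad\text{for some }m.
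\]
On the other hand $(yw)\otimes f=y(w\otimes f)-w\otimes yf$ for $y\in\n$, and $yf$ is divisible by $\zeta$. Repeating this gives $(\n^{N+m}W)\otimes U^*\subset\n^NX+\zeta^mX$. Hence $b_0\otimes u_0\notin\n^{N+m}W$.
\end{proof}

The functor below is the Kazhdan--Lusztig fusion product \cite{KL} with $\Ind U$. We use only its definition.

\begin{lemma}\label{shift}
There is a functor $F_\pm$ which takes modules of type $r$ to modules of type $r\pm1$, for all $r\in\Z$, and takes nonzero homomorphisms between modules of any two types to nonzero homomorphisms.
\end{lemma}

\begin{proof}
\emph{Construction.} With $A$ and $W$ as above, put $D_N=(W/\n^NW)^*$ and $D(A)=\bigcup_ND_N\subset W^*$. Commuting $x(m)$ to the right gives $x(m)\n^{N+m}W\subset\n^NW$ for $m\ge0$. Also $x(-m)W\subset\n^mW$, since $\g=[\g,\g]$. So the rule $x(n)\varphi=-\varphi\circ x(-n)$ makes $D(A)$ a smooth module of level $k$.

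The finite-dimensional space $D_N$ consists of the vectors killed by all products of $N$ positive modes, so it is $L_0$-stable. The operators $y_1(1)\cdots y_N(1)$ embed $D_{N+1}/D_N$ in a sum of copies of $D_1$, and they lower $L_0$ by $N$. Hence $D(A)$ is graded by finite-dimensional generalized $L_0$-eigenspaces, bounded below. Put $F_\pm A=D(A)'$. This is functorial in $A$.

\smallskip
\emph{Nonzero maps stay nonzero.} Let $f\colon B\to A$ be nonzero. By Lemma \ref{sep}, some $\varphi\in D(A)$ does not vanish on $f(B)\otimes U$. So $D(A)\to D(B)$ is nonzero, and $F_\pm f\ne0$. In particular $F_\pm A\ne0$.

\smallskip
\emph{$F_\pm A$ is a $V$-module.} Evaluation at $b\otimes u$ is an element $\Phi(u)b$ of $D(A)^*$, which is the product of the graded pieces of $F_\pm A$. By construction $[x(n),\Phi(u)]=\Phi(xu)$. Let $\Phi_d(u)\colon A\to F_\pm A$ be the component of $\Phi(u)$ of degree $d\in\C$. The images of these components span $F_\pm A$, because an element of $D(A)$ that vanishes on $W$ is zero.

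Fix $d$ and put $\Phi(u,z)=\sum_{j\in\Z}\Phi_{d+j}(u)z^j$. Extended by zero, this is a field on $A\oplus F_\pm A$. It satisfies $[x(n),\Phi(u,z)]=z^n\Phi(xu,z)$, so it is local with the currents. By Dong's lemma it is local with $Y(a,w)$ for every $a\in V^k$. If $a\in E$, then $Y(a,w)$ vanishes on $A$. So for large $N$ and all $b\in A$,
\[
(w-z)^N\,Y(a,w)\Phi(u,z)b=0 .
\]
Since $w-z$ is invertible in $\C((w))((z))$, we may cancel it. Thus $E\,F_\pm A=0$.

\smallskip
\emph{The type.} Now $D(A)$ is a nonzero $V$-module. Its space $D_1$ of vectors killed by $t\g[t]$ is nonzero and embeds in $(U_r\otimes U)^*$. By $(*)$ and \eqref{pieri}, $D_1\cong U_{r\pm1}^*$. Dually, $F_\pm A/\n F_\pm A\cong U_{r\pm1}$. So $F_\pm A$ is generated by its lowest graded piece, which is $U_{r\pm1}$.
\end{proof}

\begin{proposition}\label{irr}
Every module of type $r$ is irreducible.
\end{proposition}

\begin{proof}
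Suppose that $A$ has type $r$ and has a nonzero proper submodule. Apply $(*)$ to the lowest graded piece of that submodule. We get a submodule $B\subset A$ of some type $s$ with $d_s>d_r$, so $s\ne r$.

Apply $F_+$ or $F_-$ to the inclusion $|s|$ times. This gives a nonzero map from a module of type $0$ to a module of type $r-s$. The first is generated by a vector killed by $L_0$. All eigenvalues of $L_0$ on the second are at least $d_{r-s}>0$. This is a contradiction.
\end{proof}

\section{Proof of the theorem}

\subsection*{Parts (1), (2) and (4)}
The module $V$ has type $0$, so $V=L_k$ by Proposition \ref{irr}. This is (2). Proposition \ref{class} and the paragraph after it now give (4) and (1).

\subsection*{Part (5)}
For $c\in\C$, let $X_c$ be the $\g$-module induced from the character $c\omega_1$ of the standard parabolic subalgebra whose Levi factor has simple roots $\alpha_2,\alpha_3$. As a space it is $\C[e_{21},e_{31},e_{41}]$, and the action is polynomial in $c$. Its homogeneous components are irreducible over the Levi factor, with highest weight vectors $e_{21}^n$, and
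\[
e_{12}\cdot e_{21}^n=n(c-n+1)\,e_{21}^{n-1}.
\]
So $X_c$ is irreducible exactly when $c\notin\Z_{\ge0}$. In that case it is the top of the $L_k$-module $L(c\omega_1)$, and so $o(E)X_c=0$. By polynomiality, $o(E)X_c=0$ for all $c$.

By \eqref{loop}, the submodule $E\Ind X_c$ meets $X_c$ in $o(E)X_c=0$. Hence $\Ind X_c/E\Ind X_c$ is a highest weight $L_k$-module with top $X_c$. It is indecomposable, and it is reducible for $c\in\Z_{\ge0}$.

\subsection*{Part (3): semisimplicity}
The deduction from Proposition \ref{irr} is standard (cf.\ \cite{AKMPP}). Consider an extension $0\to\pi_s\to M\to\pi_r\to0$ in $KL_k$. Passing to contragredients if necessary, assume that $d_r\le d_s$. The generalized $d_r$-eigenspace of $M$ is then killed by $t\g[t]$. It contains a $\g$-submodule that maps isomorphically onto the top of $\pi_r$. This generates a module of type $r$, which is irreducible and so splits the extension.

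Now let $M\in KL_k$ be arbitrary. A homogeneous vector of $M$ generates a finite-dimensional graded $\g[t]$-module, whose composition factors are killed by $t\g[t]$. By $(*)$ and Proposition \ref{irr}, the $\hat\g$-module it generates has a finite filtration with factors among the $\pi_r$, and so is semisimple. Hence $M$ is a direct sum of modules $\pi_r$.

\subsection*{Part (3): fusion and rigidity}
We use two general facts.
\begin{itemize}
\item If every highest weight module in $KL_k$ has finite length, then the finite length objects of $KL_k$ form a braided tensor category with unit $L_k$. In it, $\Hom(A\boxtimes B,C)$ is the space of intertwining operators of type $\binom{C}{A\ B}$ \cite{CY}.
\item For irreducible $A,B,C$, restriction to the tops embeds this space of intertwining operators in $\Hom_\g(A_{\rm top}\otimes B_{\rm top},C_{\rm top})$ \cite{FZ,Li99}.
\end{itemize}
The first applies by Proposition \ref{irr}. By the second, \eqref{pieri} and semisimplicity, $\pi_r\boxtimes\pi_s$ is either $0$ or $\pi_{r+s}$.

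We have $\pi_r'\cong\pi_{-r}$ and $\pi_0'\cong\pi_0$. So the action of $L_k$ on $\pi_r$ gives, by the symmetries of intertwining operators \cite{FHL}, a nonzero operator of type $\binom{\pi_0}{\pi_r\ \pi_{-r}}$. Hence $\pi_r\boxtimes\pi_{-r}\cong\pi_0$, and every $\pi_r$ is invertible. In particular $\pi_r\boxtimes\pi_s\ne0$, so $\pi_r\boxtimes\pi_s\cong\pi_{r+s}$. Invertible objects are rigid, and so are their finite direct sums. \qed

\end{document}
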